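# Resistance, weak oddness and oddness of snarks: all possible values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allie recently proved that the weak oddness $\omega'$ and the resistance $r$ of a snark satisfy $\omega'<2r$, and asked whether this is asymptotically sharp. We determine all triples $(r,\omega',\omega)$ that occur for snarks, where $\omega$ is the oddness. They are the triples of positive integers with $\omega'$ and $\omega$ even and either $r=\omega'=\omega$ or $r<\omega'\le\min\{\omega,2r-2\}$. Each is realised by a cyclically 6-edge-connected snark, and by cyclically 5-edge-connected snarks of arbitrarily large girth. We also strengthen Allie's inequality to one that is attained for every possible triple.

## 1. Introduction

A *snark* is a connected bridgeless cubic graph that is not 3-edge-colourable. The *resistance* $r(G)$ of a cubic graph $G$ is the least number of edges whose deletion leaves a 3-edge-colourable graph. An *even factor* is a spanning subgraph with all degrees 0 or 2. The *weak oddness* $\omega'(G)$ is the least number of odd components in an even factor, and the *oddness* $\omega(G)$ is the least number of odd components in a 2-factor. Both are even, and $r\le\omega'\le\omega$.

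### Previous results

- Steffen [10] proved that $r=2$ implies $\omega=2$.
- Lukoťka and Mazák [9] constructed a snark with $(r,\omega',\omega)=(12,14,16)$. They asked for which $\kappa\ge3$ there is a cyclically $\kappa$-edge-connected snark with $\omega'\ne\omega$.
- Fiol, Mazzuoccolo and Steffen [4] conjectured that $\omega\le 2r$ and that $\omega'\le2r$.
- Allie [1] disproved the first conjecture using snarks with $r=3$, $\omega'=4$ and unbounded oddness. In [2] he realised every pair $(r,\omega)$ with $3\le r\le\omega$ and $\omega$ even by a cyclically 4-edge-connected snark of girth 5.
- Allie [3] proved the second conjecture in the form $\omega'<2r$, that is, $\omega'\le 2r-2$. He asked whether this bound is asymptotically sharp [3, Problem 1].

### New results

Call a triple $(k,w',w)$ of positive integers *admissible* if $w'$ and $w$ are even and
$$k=w'=w\qquad\text{or}\qquad k<w'\le\min\{w,\,2k-2\}.$$

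**Theorem 1.** *There is a snark $G$ with $(r(G),\omega'(G),\omega(G))=(k,w',w)$ if and only if $(k,w',w)$ is admissible. Moreover, every admissible triple is realised by*

1. *a cyclically 6-edge-connected snark, and*
2. *for every $g$, a cyclically 5-edge-connected snark of girth at least $g$.*

In particular, the largest weak oddness of a snark of resistance $k$ is exactly $2k-2$, for every $k\ge2$. This solves Allie's problem. Theorem 1 also answers the question of Lukoťka and Mazák affirmatively for $\kappa=5$ and $\kappa=6$. Jaeger and Swart [6] conjectured that no cyclically 7-edge-connected snark exists.

Necessity follows from the next two theorems, in which bridges are allowed. The first strengthens the main theorem of [3].

**Theorem 2.** *Let $G$ be a cubic graph and let $\phi:E(G)\to\mathbb Z_2^2$ be any map. Suppose that $\phi$ vanishes on $z$ edges and violates Kirchhoff's law at $d\ge1$ vertices. Then*
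$$\omega'(G)\le 2(d+z)-2.$$

Allie's bound is the case $z=0$, $d=r(G)$. For every snark constructed for Theorem 1, some $\phi$ gives equality in Theorem 2 (Section 7). This includes the snarks for which $2r-2$ is almost twice the true value.

The second theorem is a new constraint on the three parameters. It extends Steffen's result for $r=2$.

**Theorem 3.** *If a cubic graph $G$ satisfies $\omega'(G)=r(G)$, then $G$ has a 2-factor and $\omega(G)=r(G)$.*

Three ideas are borrowed. Growing a forest from Kempe chains and taking a parity subgraph of it comes from [3]. Forcing odd cycles by a series of Petersen fragments comes from [1, 2]. Section 6 uses Kochol's method of superposition [8]. Our proofs do not depend on the results of those papers.

## 2. Colourings and defects

Graphs are finite and loopless, and may have parallel edges. The snarks we construct are simple. We write $\delta(X)$ for the set of edges with exactly one end in $X$.

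Write $\mathbb Z_2^2=\{0,1,2,3\}$, with $1+2=3$. A *colouring* is any map $\phi:E\to\{1,2,3\}$, not necessarily proper. Put $\partial\phi(v)=\sum_{e\ni v}\phi(e)$, and call $v$ a *defect* if $\partial\phi(v)\ne0$. A vertex of degree 3 is a defect unless its three colours are distinct. For every vertex set $X$,
$$\sum_{e\in\delta(X)}\phi(e)=\sum_{v\in X}\partial\phi(v).\tag{1}$$

A colouring is *pure* if $\partial\phi(v)\in\{0,3\}$ for all $v$. Equivalently, the edges coloured 1 or 2 form a spanning subgraph $F_\phi$ with all degrees even. In a pure colouring, the colours at a vertex of degree 3 are $123$, $113$, $223$ or $333$. In the last case the vertex is *monochromatic*.

**Lemma 4.** *Let $G$ be a cubic graph.*

* (a) *$r(G)$ is the least number of defects of a colouring.*
* (b) *$\omega'(G)$ is the least number of defects of a pure colouring.*
* (c) *$\omega(G)$ is the least number of defects of a pure colouring with no monochromatic vertex. Such a colouring exists if and only if $G$ has a 2-factor.*

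*Proof.* Part (a) is the known equality between resistance and the least number of conflicting vertices; see [4, Theorem 2.1(ii) of the arXiv version].

If $\phi$ is pure, every odd component of $F_\phi$ contains a defect. Conversely, given an even factor, colour the edges outside it 3. Colour its cycles alternately 1 and 2, with one repetition on each odd cycle. This colouring is pure and has exactly one defect per odd component. In both directions, the monochromatic vertices are the isolated vertices of the factor. This proves (b) and (c). ∎

## 3. Proof of Theorem 2

**Lemma 5.** *Let $N$ be a properly 3-edge-coloured graph with all degrees 1 or 3 and with $d\ge1$ leaves. Then $N$ has a pure colouring with at most $2d-2$ defects, counting the leaves.*

*Proof.* Components can be treated separately. A component without leaves keeps its colouring, and a component consisting of one edge gets colour 3. So assume that $N$ is connected and is not a single edge.

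Contract all edges of colour 3, keeping any loops that arise. Call the resulting graph $Q$ and its vertices *cells*. There are three types of cell:

- Type I consists of two vertices of degree 3.
- Type II consists of a leaf and a vertex of degree 3.
- Type III is a single leaf whose edge has colour 1 or 2.

The $d$ cells of types II and III are *terminals*. For $i\in\{1,2\}$, the edges of colour $i$ form disjoint paths and cycles in $Q$. Call the paths with at least one edge *chains*. The ends of a chain are terminals, and its inner vertices have type I. A type II cell is an end of exactly two chains, and a type III cell is an end of exactly one.

*Building a forest.* We construct trees in $Q$ one after another. A terminal is *free* if it is not yet in any tree. As long as a free terminal exists, do the following.

- Start a new tree $A$ with a chain ending at a free terminal.
- While some chain with a free end $t$ meets $A$, add to $A$ the segment of that chain from $t$ to its first vertex $x$ in $A$. We say that this segment is *attached at $x$*.

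Once a tree is complete, no chain with a free end meets it. Hence the trees are disjoint, and the two ends of every chain lie in the same tree. Counting ends of chains shows that each tree contains an even number of type III cells.

Let $c\ge1$ be the number of trees, and let $a(x)$ be the number of segments attached at $x$. Each initial chain uses two free terminals, and each attached segment uses one. Thus
$$\sum_x a(x)=d-2c.\tag{2}$$
The first path to cover a type I cell passes through it on two edges of the same colour. The first path to cover a type II cell has one edge there. In either case, each further forest edge at the cell is the last edge of a segment attached at it.

*Recolouring.* Pair up the type III cells within each tree. Let $M$ be the symmetric difference of the edge sets of the tree paths joining the pairs. Then $M$ has odd degree exactly at the type III cells.

Give the edges of $M$ colour 3, and keep the colours of the other edges of $Q$. We now colour the contracted edges so that the result is pure and each cell $x$ contains at most $a(x)$ defects of degree 3.

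Let $x$ have type I, with contracted edge $pq$.

- If no edge of $M$ meets $x$, keep colour 3 on $pq$. There is no defect in $x$.
- If exactly two edges of $M$ meet $x$ and both had colour $i$, colour $pq$ with $i$. There is no defect in $x$.
- If exactly two edges of $M$ meet $x$ and they had different colours, then $a(x)\ge1$. If both meet $p$, say, keep colour 3 on $pq$. Then $p$ has colours $333$ and $q$ has $123$. Otherwise we may assume that the former 1-edge meets $p$ and the former 2-edge meets $q$. Colour $pq$ with 1. Then $p$ has colours $123$ and $q$ has $113$.
- If four edges of $M$ meet $x$, then $a(x)=2$. Keep colour 3 on $pq$. Both $p$ and $q$ have colours $333$.

In a type II cell $x$, keep colour 3 on the contracted edge. Its vertex of degree 3 has colours $123$, unless two edges of $M$ meet $x$. In that case it has colours $333$, and $a(x)=1$.

Every leaf is now incident with colour 3. So the colouring is pure, and by (2) it has at most $d+(d-2c)\le2d-2$ defects. ∎

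*Proof of Theorem 2.* Delete the $z$ zero edges, and modify each vertex as follows.

- If it has two edges of the same colour, detach one such pair and move it to a new vertex of degree 2.
- If it has exactly two edges and their colours differ, attach a pendant edge of the third colour.

Each of the $d$ vertices violating Kirchhoff's law produces exactly one leaf, and the other vertices produce none. At every vertex of degree 2, the two colours now agree. Set aside isolated vertices and components that are cycles, keeping their colours. Suppress the remaining vertices of degree 2. Lemma 5 gives the resulting graph a pure colouring with at most $2d-2$ defects.

Undo the suppressions, letting each path inherit the colour of its edge. Then contract the added pendant edges and re-identify the detached vertices. When vertices are merged, their values of $\partial$ add. So the colouring stays pure and the number of defects does not grow.

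Finally, restore the $z$ deleted edges with colour 3. This preserves purity and creates at most $2z$ further defects. Now apply Lemma 4(b). ∎

## 4. Proof of Theorem 3

Put $r=r(G)=\omega'(G)$. Among the pure colourings with exactly $r$ defects, choose $\phi$ with the fewest monochromatic vertices. By Lemma 4 it suffices to show that there are none. Suppose that $v$ is monochromatic.

Split every defect into three leaves. This gives a properly coloured graph $N$ with the same edge set as $G$. Let $v_1,v_2,v_3$ be the leaves arising from $v$.

For $i\in\{1,2\}$, no path of $N$ with colours $i$ and $3$ joins two of $v_1,v_2,v_3$. Indeed, swapping the two colours on such a path would change $v$ to $ii3$, leave all other defects unchanged, and create no new defect. This would contradict the choice of $\phi$.

Let $p_0p_1\dots p_n$ be the maximal path with colours 1 and 3 starting at $p_0=v_1$. It ends at a leaf other than $v_2,v_3$. Its $j$th edge $p_{j-1}p_j$ has colour 3 for odd $j$ and colour 1 for even $j$.

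We swap its colours one edge at a time. For $0\le j\le n$, let $\phi_j$ be obtained from $\phi$ by swapping 1 and 3 on the first $j$ edges. Let $H_j$ be the spanning subgraph of $N$ formed by the edges with colours 2 and 3 in $\phi_j$. For $j\ge1$,
$$H_j=\begin{cases}H_{j-1}-p_{j-1}p_j&\text{if $j$ is odd},\\ H_{j-1}+p_{j-1}p_j&\text{if $j$ is even}.\end{cases}$$

**Claim.** *If $j<n$ is odd, the component of $H_j$ containing $p_j$ contains neither $v_2$ nor $v_3$.*

In $\phi_j$, the vertex $p_j$ has colours $112$, and every other vertex of degree 3 in $N$ has colours $123$. So the component is a path starting at $p_j$. Suppose it ends at $v_2$ or $v_3$, and swap colours 2 and 3 on it. In $G$, the vertex $v$ now has colours $123$, and $p_j$ has colours $113$. The other defects are unchanged, and there are no further ones. This is a pure colouring with $r$ defects and fewer monochromatic vertices, a contradiction. The claim follows.

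We now show by induction that $v_2$ and $v_3$ lie in different components of every $H_j$. This was shown above for $H_0$. An odd step deletes an edge, so it cannot connect them. An even step $j$ adds an edge at $p_{j-1}$, whose component contains neither of them by the claim. So it cannot connect them either.

The colouring $\phi_n$ is proper on $N$. The component of $H_n$ containing $v_2$ is a path that avoids $v_3$. It also avoids $v_1$, whose edge now has colour 1. Swap colours 2 and 3 on this path. The colouring remains proper on $N$, and $v$ now has colours $123$. Hence $G$ has a colouring with at most $r-1$ defects, contradicting Lemma 4(a). ∎

## 5. Realising the admissible triples

Fix an admissible triple $(k,w',w)$ and put
$$m=w'-k,\qquad L=w-k+2.$$
Then $0\le m\le k-2$, $L\ge2$, and $k\equiv m\equiv L\pmod 2$. If $m=0$, then $w=k$.

### 5.1 The block

The *block* $B$ consists of an 8-cycle $b_0b_1\dots b_7$, the chords $b_1b_5$ and $b_3b_7$, a *left pair* of dangling edges at $b_0,b_4$, and a *right pair* at $b_2,b_6$. Ending each pair at a new vertex and joining the two new vertices gives the Petersen graph.

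For $\gamma\in\{1,2\}$, a pair has *type $\gamma$* if its colours are $3$ and $\gamma+3$, in either order.

**Lemma 6.**

* (a) *In a colouring of $B$ without defects, each pair consists of two edges of equal colour.*
* (b) *Every colouring of the dangling edges that is constant on each pair extends without defects.*
* (c) *Every colouring of the dangling edges with one pair of type 1 and one of type 2 extends to a pure colouring with exactly one defect, which is not monochromatic.*

*Proof.* (a) By (1), the two pairs have the same sum. If it were nonzero, we could put it on the edge between the two new vertices and obtain a proper 3-edge-colouring of the Petersen graph.

(b) Give the chords and dangling edges colour $\alpha$, and alternate the other two colours on the 8-cycle. To change the right pair to $\beta\neq\alpha$, swap $\alpha$ and $\beta$ along the Kempe chain starting at one right edge. By (a), this chain ends at the other right edge.

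(c) By the symmetries $b_i\mapsto b_{-i}$ and $b_i\mapsto b_{i+4}$, we may assume that the dangling edges at $b_4,b_6$ have colour 3. The dangling edges at $b_0,b_2$ then have colours 1 and 2 in some order. Extend these alternately along $b_0b_1b_2$. Colour the 5-cycle $b_3b_4b_5b_6b_7$ with 1 and 2, with one repetition. Colour all other edges 3. ∎

### 5.2 The graph

Let $n=L+(k-1)w$, and read indices modulo $n$. Take blocks $B_1,\dots,B_n$ and disjoint edges $y_jy_j'$, called *rungs*. End the right pair of $B_j$ at $y_j$ and $y_j'$, one edge at each. Do the same with the left pair of $B_{j+1}$. This gives a simple 2-edge-connected cubic graph $R$, the *ring*.

Define a forest $T$ with $k$ leaves $\ell_1,\dots,\ell_k$ as follows. Take a path $\ell_1x_1\dots x_m\ell_2$, called the *spine*. Join each $x_i$ to a new leaf $\ell_{k+1-i}$. Pair the remaining $k-m-2$ leaves by isolated edges.

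Subdivide $k$ rungs of $R$ by the vertices $\ell_1,\dots,\ell_k$. Place $\ell_1$ on rung $0$, and for $i\ge2$ place $\ell_i$ on rung $L+(i-2)w$. Adding the rest of $T$ gives a bridgeless cubic graph $G$.

The leaves divide the ring into $k$ *arcs*. The *special arc*, from $\ell_1$ to $\ell_2$, contains the $L$ blocks $B_1,\dots,B_L$. Every other arc contains $w$ blocks.

**Lemma 7.** *The graph $G$ has*

- *a colouring $\phi_1$ with $k$ defects,*
- *a pure colouring $\phi_2$ with $w'$ defects, and*
- *a pure colouring $\phi_3$ with $w$ defects and no monochromatic vertex.*

*In each of them, no vertex of $R$ has three equal colours, and no $y_j$ or $y_j'$ is a defect.*

*Proof.* The *standard pattern* at a rung gives colour 1 to the rung (to both halves, if it is subdivided), colour 2 to the pair on its left, and colour 3 to the pair on its right.

Use this pattern at every rung, and extend to the blocks by Lemma 6(b). Colouring $T$ properly gives $\phi_1$, whose defects are the $k$ leaves. Colouring all of $T$ with 3 gives $\phi_2$, whose defects are the $k+m=w'$ vertices of $T$.

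To define $\phi_3$, put $\gamma_j=1$ for even $j$ and $\gamma_j=2$ for odd $j$. Colour the spine $\gamma_0,\dots,\gamma_m$ in order, and note that $\gamma_m=\gamma_L$. Colour the rest of $T$ with 3. Treat the rungs as follows.

- For $0<j<L$, give rung $j$ colour $\gamma_j$. Give the left and right edges at $y_j$ colours $3$ and $\gamma_j+3$, and use the opposite order at $y_j'$. Both pairs then have type $\gamma_j$.
- For $j\in\{0,L\}$, give the two halves of rung $j$ colours $3$ and $\gamma_j+3$. Give colour $\gamma_j$ to the pair pointing away from the special arc. Complete the colouring properly at $y_j$ and $y_j'$. The other pair then has type $\gamma_j$.
- At every other rung, use the standard pattern.

Extend to $B_1,\dots,B_L$ by Lemma 6(c), and to the other blocks by Lemma 6(b). There is one defect in each of $B_1,\dots,B_L$. The only other defects are $\ell_3,\dots,\ell_k$, which have colours $113$. The total is $L+k-2=w$. ∎

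### 5.3 The lower bounds

We state the lower bounds in a form that also applies in Section 6. Let $\Gamma$ be a cubic graph containing $T$. A *ring partition* of $\Gamma$ is a partition of $V(\Gamma)\setminus\{x_1,\dots,x_m\}$ into cyclically ordered sets $Z_1,Y_1,\dots,Z_n,Y_n$ with the following properties.

* (R1) If $\ell_i$ was placed on rung $j$, then $\ell_i\in Y_j$.
* (R2) Every edge outside $T$ lies within one set or joins two consecutive sets.
* (R3) If a colouring has no defect in $Z_j$, then the colours on the edges from $Z_j$ to $Y_{j-1}$ sum to zero, and so do those on the edges from $Z_j$ to $Y_j$.

The graph $G$ has a ring partition. Take $Z_j=V(B_j)$, and let $Y_j$ be the vertex set of the possibly subdivided rung $j$. Property (R3) is Lemma 6(a).

**Lemma 8.** *If $\Gamma$ has a ring partition, then $r(\Gamma)\ge k$, $\omega'(\Gamma)\ge w'$ and $\omega(\Gamma)\ge w$.*

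*Proof.* For $\ell_i\in Y_j$, put $W_i=Z_j\cup Y_j\cup Z_{j+1}$. These $k$ sets are disjoint, since every arc contains at least two of the sets $Z_j$.

In every colouring, each $W_i$ contains a defect. Otherwise (R3) shows that the sum over $\delta(Y_j)$ equals the colour of the edge of $T$ at $\ell_i$, whereas (1) shows that this sum is zero. Hence $r(\Gamma)\ge k$.

Now let $\phi$ be pure, and put $F=F_\phi$. Every edge cut contains an even number of edges of $F$. So along any one arc, the number of edges of $F$ between consecutive sets has constant parity. Call the arc *active* if this parity is odd. We use two consequences.

- Every $Z_j$ on an active arc contains a defect. Indeed, the sums in (R3) lie in $\{1,2\}$.
- The edge of $T$ at a leaf belongs to $F$ if and only if exactly one of the two arcs at that leaf is active.

If a non-special arc is active, there are at least $w$ defects on it.

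If the special arc is active, there are defects in each of the disjoint sets $Z_1,\dots,Z_L,W_3,\dots,W_k$. This gives at least $L+k-2=w$ defects.

If no arc is active, then $F\cap T$ has all degrees even. It therefore has no edges, since $T$ is a forest. So $x_1,\dots,x_m$ are monochromatic, and there are at least $k+m=w'$ defects. If $\phi$ has no monochromatic vertex, this case requires $m=0$, and then $w'=w$.

Since $w\ge w'$, Lemma 4 gives the remaining two bounds. ∎

Lemmas 7 and 8 show that $G$ is a snark realising $(k,w',w)$.

## 6. High connectivity and large girth

A cut is *cycle-separating* if both sides contain a cycle. A graph is *cyclically $\kappa$-edge-connected* if every such cut has at least $\kappa$ edges.

If a nonempty vertex set $A$ in a cubic graph induces a forest with $c$ components, then
$$|\delta(A)|=|A|+2c.\tag{3}$$
In particular, a cyclically $\kappa$-edge-connected cubic graph with $\kappa\ge3$ is 3-edge-connected.

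### 6.1 Seeds

Let $\kappa\in\{5,6\}$. A *$\kappa$-seed* is a cyclically $\kappa$-edge-connected snark $S$ of girth at least 5, together with a 2-factor having exactly two odd cycles, and vertices $s,t$, one on each odd cycle, at distance $h\ge4$.

*A 6-seed.* Isaacs' flower snark $J_7$ [5] is well known to be cyclically 6-edge-connected and of girth 6. It consists of the cycles $a_1\dots a_7$ and $c_1\dots c_7d_1\dots d_7$, together with vertices $u_i$ adjacent to $a_i,c_i,d_i$. The cycle $a_1\dots a_7$ and the 21-cycle
$$c_1u_1d_1\,d_2u_2c_2\,c_3u_3d_3\cdots c_7u_7d_7$$
form a 2-factor. Take $s=a_1$ and $t=u_4$, which are at distance 4.

*5-seeds of large girth.* Karabáš, Máčajová, Nedela and Škoviera [7, Theorem 5.1 and its proof] constructed cyclically 5-edge-connected snarks with oddness 2 and arbitrarily large girth. Given $g\ge5$, take one of girth at least $2g$ and a 2-factor with exactly two odd cycles. Choose $s$ on one of these cycles. The vertices at distance at most $g-1$ from $s$ induce a tree. Hence the other odd cycle contains a vertex $t$ at distance $h\ge g$ from $s$.

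Fix a $\kappa$-seed and put $D=S-s-t$. Let $s_0,s_1,s_2$ and $t_0,t_1,t_2$ be the neighbours of $s$ and $t$, numbered so that $ss_0$ and $tt_0$ lie outside the 2-factor. These six vertices are distinct and pairwise non-adjacent.

### 6.2 The superposition

Construct a cubic graph $R^*$ from the ring $R$ as follows.

- Replace each vertex $x$ by a *triple* of vertices $x^0,x^1,x^2$.
- Orient the edges of $R$, directing each rung from $y_j$ to $y_j'$ and the other edges arbitrarily.
- Replace each edge $e$, directed from $x$ to $y$, by a copy $D_e$ of $D$ and the six edges $x^is_i$ and $y^it_i$, for $i=0,1,2$.

Whenever a rung $e=y_jy_j'$ carries a leaf $\ell$ in $G$, subdivide the edge from $y_j^0$ to $s_0\in D_e$ by $\ell$. Call the subdivided graph $R'$. Adding the rest of $T$ gives a simple cubic graph $G^*$.

**Lemma 9.** *$(r(G^*),\omega'(G^*),\omega(G^*))=(k,w',w)$.*

*Proof. Lower bounds.* Let $Z_j$ consist of the triples of the vertices of $B_j$ and the vertices of all $D_e$ for which $e$ has an end in $B_j$. Let $Y_j$ consist of the triples of $y_j,y_j'$, the vertices of $D_{y_jy_j'}$, and the leaf on this rung, if any. Properties (R1) and (R2) are clear.

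Suppose that a colouring has no defect in $D_e$. By (1), the sums on the three edges at its two ends are equal. This common value is nonzero. Otherwise each end would carry three distinct colours, giving a proper 3-edge-colouring of $S$.

If $Z_j$ contains no defect, assign this common value to each edge $e$ with an end in $B_j$. Applying (1) to the triples shows that this is a colouring of $B_j$ without defects. Lemma 6(a) now gives (R3), so Lemma 8 applies.

*Upper bounds.* First observe that for any colour $c$ and any colours $\alpha,\beta\ne c$, the graph $S$ has a colouring whose only defects are $s,t$ and in which

- $ss_0,ss_1,ss_2$ have colours $c,\alpha,\alpha$;
- $tt_0,tt_1,tt_2$ have colours $c,\beta,\beta$.

To obtain it, give colour $c$ to the edges outside the 2-factor. Alternate the other two colours on its cycles, with the prescribed repetitions at $s$ and $t$.

Let $\phi$ be one of the colourings in Lemma 7. For $e\in E(R)$, put $c_e=\phi(e)$. If $e=y_jy_j'$ is subdivided by $\ell$, put $c_e=\phi(\ell y_j')$ instead. By the last sentence of Lemma 7, the three values $c_e$ at any vertex $x$ of $R$ are not all equal. Hence there is a bijection $\pi_x$ from the edges at $x$ to $\{1,2,3\}$ with $\pi_x(e)\ne c_e$ for all three edges. Indeed, up to symmetry the values $c_e$ are $(1,2,3)$ or $(1,1,2)$, and $(2,3,1)$ works in both cases.

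For each edge $e$ from $x$ to $y$, colour $D_e$ and its six attaching edges using the observation, with $(c,\alpha,\beta)=(c_e,\pi_x(e),\pi_y(e))$. On a subdivided attaching edge, give $\ell s_0$ colour $c_e$ and give $y_j^0\ell$ colour $\phi(y_j\ell)$. Colour $T$ as in $\phi$.

There are no defects in the copies of $D$ or at the vertices $x^1,x^2$. Each $x^0$ has the same three colours as $x$ had in $G$, and the vertices of $T$ also keep their colours. So the number of defects, purity, and the absence of monochromatic vertices are all preserved. Lemmas 4 and 7 give the upper bounds. ∎

### 6.3 Connectivity and girth

**Lemma 10.**

* (a) *If $\emptyset\ne A\subseteq V(D)$ and $|\delta_S(A)|<\kappa$, then $A$ induces a tree with $|\delta_S(A)|-2$ vertices.*
* (b) *Suppose that $V(D)$ is partitioned into two nonempty sets and that the edges between them form a matching of size $q\ge0$. Then $q\ge\kappa-3$. In particular, $D$ is connected.*

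*Proof.* (a) The complement of $A$ in $S$ contains $s$ and $t$. If it induced a forest, that forest would be disconnected or have at least five vertices. Then (3) would give $|\delta_S(A)|\ge6$. So the complement contains a cycle, and therefore $A$ does not. Now apply (3) to $A$.

(b) Suppose that $q\le\kappa-4\le2$. One part $A$ contains $j\le3$ of the six vertices $s_i,t_i$. Then $|\delta_S(A)|=q+j<\kappa$. By (a), $A$ induces a tree and
$$j\le|A|=q+j-2\le j.$$
Thus $q=2$, and $A$ consists only of vertices $s_i,t_i$. These are pairwise non-adjacent, so $|A|=1$. The two edges between the parts then share an end, a contradiction. ∎

**Lemma 11.** *The graph $R^*$ is cyclically $\kappa$-edge-connected.*

*Proof.* Let $\delta(X)$ be a minimum cycle-separating cut. It is a matching, since a vertex incident with two cut edges could be moved across to give a smaller such cut. Let $q_e$ be the number of cut edges with at least one end in $D_e$. Then $|\delta(X)|=\sum_e q_e$.

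*Case 1: some triple meets both sides.* We may assume that $X$ contains exactly one vertex $x^i$ of the triple of $x$. Since $D$ is connected, $q_e\ge1$ for each of the three edges $e$ at $x$.

At least two edges at $x^i$ are outside the cut. So $D_e$ and $D_f$ meet $X$, for two distinct edges $e,f$ at $x$. If $V(D_e)\subseteq X$, the edges from $D_e$ to the other two vertices of the triple give $q_e\ge2$. Otherwise Lemma 10(b) gives $q_e\ge\kappa-3\ge2$. The same holds for $f$.

Since the cut is a matching, $D_e$ and $D_f$ cannot both lie in $X$. Therefore
$$|\delta(X)|\ge(\kappa-3)+2+1=\kappa.$$

*Case 2: no triple meets both sides, but each side contains a triple.* Since $R$ is 2-edge-connected, at least two edges $e$ of $R$ have their triples on opposite sides. For each of them, $q_e$ is the size of a cut of $S$ separating $s$ from $t$, so $q_e\ge3$. Hence $|\delta(X)|\ge6$.

*Case 3: all triples lie on one side, say outside $X$.* A cycle in $X$ lies within some $D_e$. Lemma 10(a), applied to $X\cap V(D_e)$, gives $q_e\ge\kappa$. ∎

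**Lemma 12.** *The graph $G^*$ is cyclically $\kappa$-edge-connected and has girth at least $\min\{\operatorname{girth}(S),2h\}$.*

*Proof.* A path in $R'$ between two distinct leaves of $T$ crosses some $Z_j$ from $Y_{j-1}$ to $Y_j$, or in the reverse direction. In doing so it traverses at least two copies of $D$ from one end to the other. So it has at least $2h\ge8$ edges. Every cycle of $G^*$ that uses an edge of $T$ contains such a path with no leaf of $T$ in its interior.

Every other cycle corresponds to a cycle of $R^*$. Such a cycle either lies in one copy of $D$, or is divided by the vertices of triples into at least two paths. Each of these paths corresponds to a cycle of $S$ or to an $s$–$t$ path in $S$. This proves the girth bound.

Now let $\delta(X)$ be a cycle-separating cut of $G^*$. If both sides contain cycles of $R'$, the cut induces a cycle-separating cut of $R^*$ that is no larger, and Lemma 11 applies.

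Otherwise we may assume that $R'[X]$ is a forest. A cycle in $G^*[X]$ then uses an edge of $T$. By the first paragraph, some component $U$ of $R'[X]$ contains $\nu\ge7$ vertices that have degree 3 in $R'$. All other vertices of $U$ have degree 2 in $R'$. Since $U$ is a tree, exactly $\nu+2\ge9$ edges of $R'$ leave it, and all of them belong to $\delta(X)$. ∎

### 6.4 Proof of Theorem 1

Let $G$ be a snark. Then $1\le r\le\omega'\le\omega$, and $\omega'$ and $\omega$ are even. Lemma 4(a) and Theorem 2 give $\omega'\le2r-2$. By Theorem 3, $r=\omega'$ implies $r=\omega$. So $(r,\omega',\omega)$ is admissible.

Conversely, let $(k,w',w)$ be admissible. By Lemmas 9 and 12, $G^*$ is a cyclically $\kappa$-edge-connected snark realising this triple. The seed $J_7$ gives part 1, and the 5-seeds of large girth give part 2. ∎

## 7. Two further consequences of the construction

**Proposition 13.** *For every admissible triple, the snarks $G$ and $G^*$ admit a map that gives equality in Theorem 2.*

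*Proof.* Take $\phi_1$, or its lift to $G^*$, and change the value on every isolated edge of $T$ to 0. The ends of these edges now see the values $1,1,0$, so they satisfy Kirchhoff's law. Thus $z=(k-m-2)/2$ and $d=m+2$, and $2(d+z)-2=k+m=w'$. ∎

**Proposition 14.** *For every $k\ge3$ there is a snark on $52k-42$ vertices with $r=k$ and $\omega'=2k-2$. There is also a cyclically 6-edge-connected snark on $O(k)$ vertices with these values.*

*Proof.* Take $m=k-2$ and $L=k$, so that $T$ is a tree. Put only four blocks on each non-special arc. Then $G$ has $10(5k-4)+(2k-2)=52k-42$ vertices. With the seed $J_7$, the graph $G^*$ has $O(k)$ vertices. The colourings $\phi_1,\phi_2$, their lifts, the proof that $r\ge k$, and Lemma 12 are unaffected. It remains to show that every pure colouring $\phi$ has at least $k+m$ defects.

As in Lemma 8, the sets $W_i$ contain at least $k$ defects. An active arc with $b$ blocks contributes at least $b-2$ further defects. If the special arc is active, we are done.

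Otherwise, suppose that $a$ non-special arcs are active. The edge set of $F_\phi\cap T$ is the symmetric difference of the paths in $T$ joining the ends of these arcs, because both have the same vertices of odd degree. By the order of the leaves, each such path contains at most two of the $x_i$. So at least $m-2a$ of the $x_i$ are monochromatic. The number of defects is therefore at least $k+2a+(m-2a)=k+m$. ∎

## References

1. I. Allie, Oddness to resistance ratios in cubic graphs, *Discrete Math.* 342 (2019), 387–391.
2. I. Allie, Resistance, oddness and colouring defect of snarks, arXiv:2407.09101.
3. I. Allie, Weak oddness to resistance ratios in snarks, arXiv:2611.32276.
4. M. A. Fiol, G. Mazzuoccolo and E. Steffen, Measures of edge-uncolorability of cubic graphs, *Electron. J. Combin.* 25(4) (2018), #P4.54; arXiv:1702.07156.
5. R. Isaacs, Infinite families of nontrivial trivalent graphs which are not Tait colorable, *Amer. Math. Monthly* 82 (1975), 221–239.
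6. F. Jaeger and T. Swart, Conjecture 1, in *Combinatorics 79*, Ann. Discrete Math. 9 (1980), 305.
7. J. Karabáš, E. Máčajová, R. Nedela and M. Škoviera, Girth, oddness, and colouring defect of snarks, *Discrete Math.* 345 (2022), 113040; arXiv:2106.12205.
8. M. Kochol, Snarks without small cycles, *J. Combin. Theory Ser. B* 67 (1996), 34–47.
9. R. Lukoťka and J. Mazák, Weak oddness as an approximation of oddness and resistance in cubic graphs, arXiv:1602.02949.
10. E. Steffen, Classifications and characterizations of snarks, *Discrete Math.* 188 (1998), 183–203.
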